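\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Pid}{\langle P\rangle}
\newcommand{\lw}{\operatorname{lw}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Asymptotics of lower central series quotients]{Asymptotics of the Lower Central Series Quotients of a Graded One-Relator Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

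\begin{abstract}
Let $A$ be the quotient of the free algebra on $n$ generators by a homogeneous relation $P$ of degree $d$ whose abelianization defines an isolated singularity, with $(n,d)\neq(2,2)$. We find the asymptotic behavior of the lower central series quotients $B_m(A)$ as $m\to\infty$. If $P$ is not palindromic, then $B_m(A)$ accounts for almost all of the degree $m$ part of $A$. If $P$ is palindromic, then $B_m(A)$ and $B_{m-1}(A)$ account for one half each. For $n=2$ we also prove that $B_m(A)$ is concentrated in degrees $m,\dots,m+2d-4$ for every $m\ge2$, and deduce an asymptotic formula for its total dimension.
\end{abstract}

\maketitle

\section{Introduction}

An associative algebra $A$ is filtered by its lower central series
$$L_1(A)=A,\qquad L_{m+1}(A)=[A,L_m(A)].$$
This paper concerns all the quotients $B_m(A)=L_m(A)/L_{m+1}(A)$, $m\ge 2$, for $A=A_n/\Pid$. Here $A_n=\CC\langle x_1,\dots,x_n\rangle$, and $P$ is homogeneous of degree $d$. We write $\bar P$ for the image of $P$ in $\CC[x_1,\dots,x_n]$, and $W[r]$ for the degree $r$ part of a graded space $W$.

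Feigin and Shoikhet \cite{FS} described $B_2(A_n)$ by differential forms. Their picture was carried over to algebras with smooth abelianization in Etingof's appendix to \cite{DKM} and, for the ideals generated by the $L_m$, in \cite{JO}. Balagovi\'c and Balasubramanian \cite{BB} asked what effect a singularity has. They showed that for $n=2,3$ and generic $P$ it has none on $B_2$, which is still the space of one-forms on $\{\bar P=0\}$ modulo exact forms. For $n=2$ this was extended in \cite{KL} to all $P$ with $\bar P$ square-free.

Much less is known for $m\ge3$. For $n=2$ and $\bar P$ square-free, $B_m(A)$ is finite dimensional \cite{JO,CFZ}. It vanishes in degrees above $2m+2d-6$, by the description of $B_2$ and \cite[Theorem 1.3]{AJ}. Computer data for small $m$ are given in the appendix of \cite{BB} and in \cite[Section 11]{AE}. As far as we know, the order of growth of these spaces in $m$ had not been determined.

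Call $P$ \emph{palindromic} if it is unchanged when all its words are read backwards. Let $\rho$ be the largest real root of $\rho^d-n\rho^{d-1}+1$, and let $c=\rho^d/(n\rho^{d-1}-d)$. Our main result is the following.

\begin{theorem}\label{main}
Let $n,d\ge2$ and $(n,d)\ne(2,2)$. Suppose that $\bar P$ is square-free and that its partial derivatives are linearly independent. Then $A=A_n/\Pid$ has $\dim A[r]\sim c\rho^r$, and for each $j\ge0$
$$\lim_{m\to\infty}\frac{\dim B_m(A)[m+j]}{c\rho^{m+j}}=
\begin{cases}
1&\text{if $P$ is not palindromic and } j=0,\\
1/2&\text{if $P$ is palindromic and } j\in\{0,1\},\\
0&\text{otherwise.}
\end{cases}$$
\end{theorem}

The hypotheses hold whenever $\bar P$ has an isolated singularity, and a generic $P$ is not palindromic. For two generators we can also confine every $B_m$ to a range of degrees whose length does not depend on $m$.

\begin{theorem}\label{width}
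Let $n=2$ and $d\ge2$, and let $\bar P\neq0$ be square-free. For every $m\ge2$ we have $B_m(A)[r]=0$ unless $m\le r\le m+2d-4$.
\end{theorem}

The number $2d-4$ cannot be lowered, since $B_2(A)[2d-2]\neq0$ \cite{BB,KL}. Together the two theorems give the total dimension.

\begin{corollary}\label{total}
Let $n=2$ and $d\ge3$, and let $\bar P\ne0$ be square-free. Then $\dim B_m(A)\sim c\rho^m$ if $P$ is not palindromic, and $\dim B_m(A)\sim\frac{1+\rho}{2}\,c\rho^m$ if it is.
\end{corollary}

For example, in terms of Fibonacci numbers, $\dim B_m\sim F_{m+3}$ for a generic cubic, and $\dim B_m\sim F_{m+5}/2$ for $P=x^3+y^3$.

So the singularity, which has no effect on $B_2$, governs $B_m$ for large $m$. In the free algebra, $B_m[m]$ is the space of Lie polynomials of degree $m$, and these form a fraction at most $1/m$ of all polynomials of that degree. After one generic relation is imposed, of however large a degree, this fraction tends to $1$. The limit is not an invariant of the variety $\{\bar P=0\}$, because every $\bar P$ has both palindromic and non-palindromic lifts. These effects begin late. For $(n,d)=(2,3)$, the space of Lie polynomials of degree $m$ is smaller than $A[m]$ for all $2\le m\le16$.

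The proof of Theorem \ref{main} uses only a few counting properties of $A$. It applies to a wide class of algebras with any number of relations (Theorem \ref{general} and Proposition \ref{groebner}). The closest earlier result we know for such algebras is due to Belov and Mikhailov \cite{BM}: in an automaton algebra of exponential growth, the Lie algebra generated by the generators has a free subalgebra. The alternative between the whole algebra and its skew elements, which lies behind the values $1$ and $1/2$, recalls Herstein's Lie theory of simple rings \cite{He}, although we do not use that theory.

Section 2 fixes notation and states the counting properties. Section 3 proves Theorem \ref{width}, and is independent of the later sections. Section 4 verifies the counting properties for our algebras. Section 5 is the heart of the paper. It shows that, for an algebra with involution, the coproduct of the free algebra fills almost all of the symmetric tensors in $A\otimes A$. Section 6 deduces Theorem \ref{main}.

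\section{Preliminaries}

Let $V$ be the span of $x_1,\dots,x_n$, let $T=A_n$, and let $\ff\subset T$ be the free Lie algebra on $V$. We also write $x=x_1$ and $y=x_2$. Ideals are homogeneous, proper and, unless stated otherwise, two-sided. The Hilbert series of a graded space $W$ is $h_W(t)$.

For $A=T/I$, let $\fg\subset A$ be the image of $\ff$. Constants are central, so for $m\ge2$
$$L_m(A)[r]=0\quad(r<m),\qquad B_m(A)[m]=L_m(A)[m]=\fg[m].$$

Let $a\mapsto a^*$ be the linear anti-automorphism of $T$ with $v^*=-v$ for $v\in V$. It acts by $-1$ on $\ff$. If $I^*=I$, it descends to $A$. We then write $A^{\pm}$ for its eigenspaces, so that $\fg\subset A^-$. If $\bar P\ne0$, then $\Pid^*=\Pid$ exactly when $P$ is palindromic.

For a linear form $\lambda$ on $V$, let $\partial_\lambda$ be the derivation of $T$ with $\partial_\lambda v=\lambda(v)$. The coordinate forms give derivations $\partial_1,\dots,\partial_n$. Put
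$$\delta(f)=\sum_i\partial_if\otimes x_i\in A\otimes V\qquad(f\in T).$$
Then $\delta(afb)=a\,\delta(f)\,b$ for $f\in I$, so $\delta(I)$ is a sub-bimodule of $A\otimes V\cong A^n$.

\begin{definition}
Fix a real number $\rho>1$. The \emph{size} of a graded space $W$ is $|W|=h_W(1/\rho)\in[0,\infty]$. In particular $|W[r]|=\rho^{-r}\dim W[r]$. An ideal $J\subset A$ is \emph{large} if $|A/J|<\infty$.
\end{definition}

Graded subspaces of an algebra satisfy $|WW'|\le|W|\,|W'|$. The letter $C$ denotes a constant $\ge1$ that depends only on $A$ and may increase from line to line.

\begin{lemma}\label{sizes}
Suppose that $|A[r]|\le C$ for all $r$. Let $J$ be a large ideal and let $Q=A/J$.
\begin{enumerate}
\item $|Q[l]|\le C\exp(-l/(4|Q|))$ for all $l$.
\item $J=YA$ for a graded subspace $Y$ of finite size. A product of large ideals is large.
\item There are $\beta,\theta\in(0,1)$ such that $|(A/J^q)[p]|\le\theta^p$ whenever $q\le\beta p$.
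\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $|Q|\ge1$, some $l_0$ with $1\le l_0\le4|Q|$ has $|Q[l_0]|\le 1/e$. Now use $Q[l+l']=Q[l]Q[l']$.

(2) Let $E$ be a graded complement of $J$ in $A$, and let $Y[l]$ be a complement of $J[l-1]V$ in $J[l]$. Then $J=YA$. From $A[l]=J[l-1]V+E[l-1]V$ we get $\dim Y[l]\le n\dim Q[l-1]$, so $|Y|<\infty$. For another ideal $J'$ we have $|A/JJ'|\le|Q|+|Y|\,|A/J'|$.

(3) By (1), $h_E$ and $h_Y$ converge at some $t>1/\rho$. Put $b=1+h_E(t)+h_Y(t)$. Since $A=E+YE+\dots+Y^{q-1}E+J^q$, we have $\dim(A/J^q)[p]\le b^qt^{-p}$. Choose $\beta$ so small that $\theta=b^\beta/(t\rho)<1$.
\end{proof}

\begin{definition}\label{admissible}
A graded subspace $\fu\subset A$ \emph{has enough markers} if there is a constant $C$ such that, for every $\nu$ and all sufficiently large $k$, there are $z_1,\dots,z_\nu\in\fu[k]$ with
$$|A/\langle z_1,\dots,z_i\rangle|\le C\rho^k/i\qquad(1\le i\le\nu).$$
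The algebra $A=T/I$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] the numbers $|A[r]|$ are bounded;
\item[(A2)] $\fg$ has enough markers;
\item[(A3)] $\delta(I)\supset J\otimes V$ for some large ideal $J$;
\item[(A4)] either $I^*=I$, or the image of $I^*$ in $A$ is large.
\end{enumerate}
\end{definition}

We will use markers in the following way. Given $\nu$ and a large integer $r$, take markers of degree $k=\lceil\log_\rho r\rceil$. Put $Q_0=A$ and $Q_i=A/\langle z_1,\dots,z_i\rangle$. Under (A1), Lemma \ref{sizes}(1) gives a constant $\kappa>0$, independent of $\nu$ and $r$, such that
\begin{equation}\label{markers}
\rho^{-k}\le 1/r,\qquad |Q_i[l]|\le Ce^{-\kappa il/r}\qquad(0\le i\le\nu,\ l\ge0).
\end{equation}

\section{Description of the Degrees of $B_m(A_2/\Pid)$}

In this section $n=2$. We pass to the free Poisson algebra, as in \cite{Ka}. Let $\cS=\bigoplus_p\cS^p$ be the symmetric algebra of $\ff$, with its Poisson bracket. Here $\cS^p$ is the $p$-th symmetric power, while $[r]$ still refers to the degree in $x$ and $y$. Symmetrization $\sigma:\cS\to T$ is an isomorphism of $\ff$-modules. The spaces $T_p=\sigma(\cS^0+\dots+\cS^p)$ form the PBW filtration of $T$, whose associated graded algebra is $\cS$.

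Put $\Lambda^p=\{V,\cS^p\}$, with $\Lambda^p=0$ for $p\le0$. Then $[T,T]=[V,T]=\bigoplus_p\sigma(\Lambda^p)$. Writing $\ff'=[\ff,\ff]$, we have
\begin{equation}\label{parts}
\ff'\cS^{p-1}=\Lambda^p+x\Lambda^{p-1}.
\end{equation}
Indeed, $\ff'$ is generated by $\omega=[x,y]$ under brackets with $V$, and $\{v,a\}b\equiv-a\{v,b\}$ modulo $\Lambda^p$. So $\ff'\cS^{p-1}=\Lambda^p+\omega\cS^{p-1}$, and $\omega a=x\{y,a\}-\{y,xa\}$.

All linear functionals below are supported in a single degree $r$. We identify a functional $\tau$ on $\cS^p$ with the polynomial function $\xi\mapsto\tau(\xi^p/p!)$ on $\ff$. Write $\xi=\xi_1x+\xi_2y+\xi'$ with $\xi'\in\ff'$. Under $\sigma$, the derivations $\partial_1,\partial_2$ become the partial derivatives of $\cS=\CC[x,y]\otimes\operatorname{Sym}\ff'$ in $x$ and $y$. They commute with $\{V,\cdot\}$, and their transposes are multiplication by $\xi_1$ and $\xi_2$. The transpose of multiplication by $\bar P$ is the operator $\bar P(\nabla)=\bar P(\partial/\partial\xi_1,\partial/\partial\xi_2)$. Finally, $\tau$ kills $\Lambda^p$ if and only if it is \emph{invariant}, meaning that its derivative at $\xi$ in the direction $[a,\xi]$ is zero for all $a,\xi\in\ff$.

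\begin{lemma}\label{potential}
Let $p\ge1$, and let $\phi$ be a functional on $\Lambda^p$ that kills $\{V,\Lambda^p\}$. There is an invariant polynomial $\tau$ of degree $p-1$ such that for all $a\in\cS^p$
$$\phi(\{x,a\})=\tau(\partial_2a),\qquad\phi(\{y,a\})=-\tau(\partial_1a).$$
\end{lemma}

\begin{proof}
The functionals $\tau_1=\phi(\{x,\cdot\})$ and $\tau_2=\phi(\{y,\cdot\})$ are invariant. For a word $w=v_1\cdots v_l$ we have $\sum_i[v_i,v_{i+1}\cdots v_lv_1\cdots v_{i-1}]=0$. Hence $[x,\partial_1w]+[y,\partial_2w]\in[V,[T,T]]$. Applying $\sigma^{-1}$ gives $\{x,\partial_1a\}+\{y,\partial_2a\}\in\{V,\Lambda^p\}$ for $a\in\cS^{p+1}$. This says that $\xi_1\tau_1+\xi_2\tau_2=0$. So $\tau_1=\xi_2\tau$ and $\tau_2=-\xi_1\tau$ for a polynomial $\tau$. It is invariant because $\xi_2$ and $\tau_1$ are.
\end{proof}

The analogue of the next lemma for the ideals $TL_m(T)$ is due to Dangovski \cite{Da}; see also \cite{Pc}. The Lie version is conjectured, in a different form, in \cite{Da}.

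\begin{lemma}\label{pbw}
$\sigma(\Lambda^p[r])\subset L_{r-p+1}(T)$ for all $r>p\ge1$.
\end{lemma}

\begin{proof}
This is clear for $r=p+1$. For $r\ge p+2$ we first show that
\begin{equation}\label{step}
\Lambda^p[r]=\{V,\Lambda^p[r-1]\}+\{x^2,\Lambda^{p-1}[r-2]\}.
\end{equation}
The right side lies in the left, because $\{x^2,b\}=2\{x,xb\}$. Let $\phi$ be a functional on the left side that kills the right side, and let $\tau$ be as in Lemma \ref{potential}. Then $\tau(x\,\partial_2b)=0$ for $b\in\Lambda^{p-1}$. The map $\partial_2:\Lambda^{p-1}\to\Lambda^{p-2}$ is onto, so $\tau$ kills $\Lambda^{p-1}+x\Lambda^{p-2}$. But $\tau$ is supported on $\cS^{p-1}[r-2]$, which lies in the ideal generated by $\ff'$ since $r-2>p-1$. By \eqref{parts}, $\tau=0$. So $\phi=0$, and \eqref{step} holds.

Now use induction on $r$, and for fixed $r$ on $p$. For $b\in\Lambda^p[r-1]$ we have $\sigma\{v,b\}=[v,\sigma b]\in L_{r-p+1}$. For $b\in\Lambda^{p-1}[r-2]$ we have $[x^2,\sigma b]\in L_{r-p+1}$. This element differs from $\sigma\{x^2,b\}$ by an element of $[T,T]\cap T_{p-1}[r]$, which lies in $L_{r-p+2}$ by induction.
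\end{proof}

The following lemma is where the singularity enters.

\begin{lemma}\label{apolar}
Let $\bar P\neq0$ be square-free of degree $d\ge2$. If $\tau\ne0$ is an invariant polynomial of degree $p$ and $\bar P(\nabla)(\xi_1\tau)=\bar P(\nabla)(\xi_2\tau)=0$, then $p\le2d-4$.
\end{lemma}

\begin{proof}
Put $v=\xi_1x+\xi_2y$. Let $\tau^{(i)}$ be the nonzero part of $\tau$ of least degree $i$ in $\xi'$. View it as a symmetric $i$-linear form $\tau^{(i)}(v;\cdot,\dots,\cdot)$ on $\ff'$ that depends on $v$ as a polynomial of degree $p-i$. If $i>0$, the part of degree $i-1$ in $\xi'$ of the invariance condition reads
$$\tau^{(i)}(v;[a,v],\cdot,\dots,\cdot)=0\qquad(a\in\ff).$$
Since $\ff'=[\ff,V]$, there are $a_1,\dots,a_i\in\ff$ for which
$$\Psi(v;w_1,\dots,w_i)=\tau^{(i)}(v;[a_1,w_1],\dots,[a_i,w_i])$$
is a nonzero polynomial on $V^{i+1}$. It is linear in each $w_l$, and it vanishes when $w_l$ is a multiple of $v$. Therefore
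$$\Psi=\psi(v)\prod_{l=1}^i\det(v,w_l),\qquad\psi\ne0,\quad\deg\psi=p-2i.$$
For $i=0$ this holds with $\psi=\tau^{(0)}$.

The operator $\bar P(\nabla)$ acts only on $v$, so it kills $\xi_1\Psi$ and $\xi_2\Psi$. Varying the $w_l$, we see that it kills $f\psi$ for every form $f(\xi_1,\xi_2)$ of degree $i+1$. Equivalently, the functional $\psi$ on $\CC[x,y]$ kills $\partial^\alpha(\bar Pa)$ for all $a\in\CC[x,y]$ and all derivatives $\partial^\alpha$ of order $i+1$. The identity $\partial_1(xb)+\partial_2(yb)=(\deg b+2)b$ shows that the same holds for all orders $\le i+1$. By the Leibniz rule and induction on the order, $\psi$ kills the ideal generated by the derivatives of $\bar P$ of order $\le i+1$.

As $\psi\ne0$, we must have $i+1<d$. The derivatives of order $i+1$ have no common zero on $\mathbb P^1$, since such a zero would be a multiple root of $\bar P$. So their span contains two coprime forms of degree $d-i-1$. The ideal of two such forms contains every form of degree greater than $2(d-i-1)-2$. Hence $p-2i\le2(d-i-1)-2$.
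\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Let $\cI=\bigoplus\cI^p\subset\cS$ be the associated graded ideal of $\Pid$ for the PBW filtration. It contains $\bar P$, and $\{V,\cI^p\}\subset\cI^p$.

Let $p\ge2d-2$, and let $\phi$ be a functional on $\Lambda^p$ that kills $\{V,\Lambda^p\}+\{V,\cI^p\}$. The polynomial $\tau$ of Lemma \ref{potential} has degree $p-1>2d-4$, and $\xi_1\tau$ and $\xi_2\tau$ kill $\bar P\cS^{p-d}$. By Lemma \ref{apolar}, $\tau=0$. Thus $\Lambda^p=\{V,\Lambda^p\}+\{V,\cI^p\}$, and induction on the degree gives
$$\Lambda^p=\{V,\cI^p\}\qquad(p\ge2d-2).$$
Since $\sigma(\cI^p)\subset\Pid+T_{p-1}$, it follows that $[V,T_p]\subset\Pid+[V,T_{p-1}]$ for these $p$. Hence $[T,T]\subset\Pid+[V,T_{2d-3}]$. By Lemma \ref{pbw},
$$L_2(A)[r]=L_{r-2d+4}(A)[r]\qquad(r\ge2d-2).$$
If $r>m+2d-4$, both $L_m(A)[r]$ and $L_{m+1}(A)[r]$ lie between these two equal spaces.
\end{proof}

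\section{Description of Some Admissible Algebras}

Order words of equal length lexicographically from the left, with $x_1>x_2>\dots>x_n$. A word is \emph{normal} if it is not the largest word of an element of $I$. The normal words form a basis of $A=T/I$. For homogeneous $a\neq0$ in $A$, the \emph{leading word} $\lw(a)$ is the largest normal word occurring in $a$. Every normal word occurring in $ab$ is at most $\lw(a)\lw(b)$. If this product is normal, then it equals $\lw(ab)$.

The first lemma adapts a standard argument of Martindale \cite{Ma}.

\begin{lemma}\label{martindale}
Suppose that for any normal words $u,v$ some word $uwv$ is normal, and that no $\partial_\lambda$ with $\lambda\ne0$ preserves $I$. Then $\delta(I)\supset J\otimes V$ for a nonzero ideal $J$.
\end{lemma}

\begin{proof}
By the first hypothesis, a product of nonzero ideals is nonzero. So the vectors $v$ such that $a\otimes v\in\delta(I)$ for some $a\ne0$ form a subspace $V_0$, and $J\otimes V_0\subset\delta(I)$ for a nonzero ideal $J$.

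Suppose $V_0\ne V$. By the second hypothesis, the image of $\delta(I)$ in $A\otimes V/V_0$ is nonzero. Take a nonzero homogeneous element $f=\sum_{i=1}^lf_i\otimes v_i$ of this image with $l$ minimal. We may assume $\lw(f_1)>\lw(f_2)>\cdots$. If $l\ge2$, choose $w$ with $\lw(f_1)\,w\lw(f_2)$ normal. This is the leading word of $f_1wf_2-f_2wf_1$. So $f_1wf-fwf_1$ is nonzero and has fewer terms than $f$, which is impossible. Hence $l=1$. Lifting $v_1$ to $V$, we get $0\ne Jf_1\otimes v_1\subset\delta(I)$. So $v_1\in V_0$, a contradiction.
\end{proof}

From here through Lemma \ref{halves}, $P$ and $\rho$ are as in Theorem \ref{main}. The number $\rho$ increases with $n$ and $d$. It equals $(1+\sqrt5)/2$ for $(n,d)=(2,3)$, and it exceeds $2$ for $n\ge3$.

Regard $P$ as a multilinear form on the dual of $V$. There is a point $p$ with $P(p,\dots,p)=0$ and $P(p,\dots,p,\cdot)\ne0$. Otherwise the coefficients of $P(p,\dots,p,\cdot)$, which have degree $d-1$ in $p$, would be divisible by the square-free polynomial $\bar P$. They would then vanish, and so would $\bar P$. After a linear change of variables we may therefore assume that the largest word of $P$ is $x^{d-1}y$. This word does not overlap itself. By the diamond lemma \cite{Be}, the normal words are those that do not contain it.

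The \emph{blocks} are the words $x^jy$ with $0\le j\le d-2$ and the words $x^jx_i$ with $j\ge0$ and $i\ge3$. A \emph{regular} word is a product of blocks. Every normal word is uniquely a regular word followed by a power of $x$, and a regular word followed by a normal word is normal. If $b(t)$ is the generating function of the blocks, then
$$h_A(t)=\frac1{(1-t)(1-b(t))}=\frac1{1-nt+t^d},\qquad b(1/\rho)=1.$$
The series $b$ has nonnegative coefficients and a nonzero linear term. So $1/\rho$ is the only pole of $h_A$ with $|t|\le1/\rho$, and it is simple. This gives $\dim A[r]\sim c\rho^r$, and in particular (A1).

A word is \emph{extendable} if it is a prefix of a regular word. For $n\ge3$ all normal words are extendable. For $n=2$ the extendable words are those that do not contain $x^{d-1}$, and the other normal words end in $x^{d-1}$.

\begin{lemma}\label{kraft}
An ideal of $A$ containing an element with extendable leading word is large. The space $\fg$ has enough markers. If $P$ is palindromic, then so does $\bigoplus_{r\ge2}\big(L_{r-1}(A)[r]\cap A^+\big)$.
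\end{lemma}

\begin{proof}
Let $W$ be a set of $i$ regular words of length $k$ that are leading words of elements of an ideal $J$. Let $\mathcal U$ be the set of regular words in which no string of consecutive blocks belongs to $W$. The words $ux^j$ with $u\in\mathcal U$ span $A/J$.

Choose an infinite sequence of independent blocks, giving each block of length $l$ probability $\rho^{-l}$. For $u\in\mathcal U$ and $w\in W$, the sequence begins with $uw$ with probability $\rho^{-\deg u-k}$. At most $k$ of these events can occur together. At most one can occur if the words of $W$, as strings of blocks, have no overlaps with each other or with themselves. Hence $|A/J|\le Ck\rho^k/i$ in general, and $|A/J|\le C\rho^k/i$ in the second case. This proves the first claim, since an extendable leading word can be made regular by right multiplication.

The word $s=xx_n$ is a block, because $(n,d)\ne(2,2)$. Put $\zeta_0=[x,x_n]$ and $\zeta_{j+1}=[\zeta_j,y]$, so that $\lw(\zeta_j)=sy^j$. For $j,j'\ge1$ the element
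$$z_{j,j'}=[[\zeta_0,\zeta_j],\zeta_{j'}]\in\fg$$
has leading word $ssy^jsy^{j'}$. Such words have no overlaps, since they end in the block $y$ and contain $ss$ only at the beginning. There are $k-7$ of them of length $k$, so $\fg$ has enough markers. For the last claim use the elements $[z_{j,j'},y^2]$. They are fixed by $*$, those of degree $k$ lie in $L_{k-1}(A)$, and their leading words have the same form.
\end{proof}

\begin{proposition}\label{onerel}
Under the hypotheses of Theorem \ref{main}, $A$ is admissible.
\end{proposition}

\begin{proof}
It remains to check (A3) and (A4). For $\lambda\ne0$, the element $\partial_\lambda P$ has degree $d-1$ and nonzero abelianization, so it is nonzero in $A$. If $n\ge3$, every nonzero ideal is large by Lemma \ref{kraft}. This gives (A4). It also gives (A3), by Lemma \ref{martindale} with $w=x_n$.

Now let $n=2$, so that $d\ge3$. Here a nonzero ideal need not be large; an example is $\langle x^d\rangle$ for $P=x^d+y^d$.

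{\bf STEP 1: every nonzero $g\in A[d-1]$ generates an ideal containing an element with regular leading word.}

It suffices to find an extendable leading word, so we may assume that $g=x^{d-1}+(\text{smaller words})$. There are $x',x''\in x+\CC y$ such that the words $x^{d-1}y$ and $yx^{d-1}$ do not occur in $gx'-x''g\in T$. Then all words of this element are extendable, and we are done unless it is zero. If it is zero, then $g=(x'')^{d-1}$. In that case write $P$ in the letters $x'',y$ and delete the words containing $(x'')^{d-1}$. What is left lies in $\langle P,g\rangle$. It is nonzero, because $\bar P$ is square-free. Its largest word is not changed by passing from the letter $x''$ back to $x$, so it is extendable.

{\bf STEP 2: (A3) holds.}

Consider the largest normal word occurring in a homogeneous element of $\delta(I)$. If this word were never extendable, we would have $\dim\delta(I)[r+1]\le2\dim A[r-d+1]$, where $V$ has degree one. But $\delta(I)$ maps onto the ideal $\langle\partial_1P\rangle$, which is large by Step 1. Since $\rho^{d-1}>2$, this is a contradiction.

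After right multiplication by a word and a choice of basis $v_1,v_2$ of $V$, we obtain a homogeneous $f=f_1\otimes v_1+f_2\otimes v_2\in\delta(I)$ with $\lw(f_1)$ regular and larger than all words of $f_2$. By Step 1 there is also a homogeneous $f'=f_1'\otimes v_1+f_2'\otimes v_2\in\delta(I)$ with $\lw(f_2')$ regular. The element $a=f_1f_2'-f_2f_1'$ has the regular leading word $\lw(f_1)\lw(f_2')$, and
$$a\otimes v_1=ff_2'-f_2f',\qquad a\otimes v_2=f_1f'-ff_1'.$$
So we can take $J=\langle a\rangle$.

{\bf STEP 3: (A4) holds.}

Suppose that $P$ is not palindromic. Write $\tilde f$ for the reversal of $f\in T$. The ideal $I+I^*$ is stable under reversal. It contains the normal form $a\neq0$ of $\tilde P$, which is a linear combination of $P$ and $\tilde P$. The word $x^d$ does not occur in $a$. So $\lw(a)$ is extendable unless it equals $yx^{d-1}$. In that case we can rescale so that $a=yg$ with $g=x^{d-1}+(\text{smaller words})$, and then $\tilde gy\in I+I^*$ as well.

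If $g\ne\tilde g$, then $y(g-\tilde g)y$ is a nonzero element of $I+I^*$ all of whose words are extendable. If $g=\tilde g$, the same is true of $y(gx'-x''g)y$, with $x',x''$ as in Step 1, unless $g=(x'')^{d-1}$. The last case is impossible, because the abelianization of $a$ is a scalar multiple of $\bar P$.
\end{proof}

\begin{lemma}\label{halves}
If $P$ is palindromic, then $\dim A^+[r]\sim\dim A^-[r]\sim c\rho^r/2$.
\end{lemma}

\begin{proof}
Adjoin to $T$ a free odd generator $\pi$ of degree $d$ whose differential is $P$. Since $h_A=1/(1-nt+t^d)$, the resulting complex is a resolution of $A$; see \cite{An} or \cite[Theorem 3.2.4]{EG}. The involution extends to this complex, with $\pi^*=(-1)^d\pi$, and it reverses words up to sign. So the absolute value of its trace on $A[r]$ is at most the number of palindromic words of degree $r$ in $x_1,\dots,x_n,\pi$. These words have generating function $(1+nt+t^d)/(1-nt^2-t^{2d})$. It converges at $t=1/\rho$, because
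$$n\rho^{-2}+\rho^{-2d}=\rho^{-1}+\rho^{-d-1}+\rho^{-2d}<1$$
both when $\rho>2$, $d\ge2$ and when $\rho>1.6$, $d\ge3$. Hence the trace is $o(\rho^r)$.
\end{proof}

The next result is not needed for Theorem \ref{main}. It supplies admissible algebras with any number of relations.

\begin{proposition}\label{groebner}
Let $I$ have a finite Gr\"obner basis, and let $\rho=\lim(\dim A[r])^{1/r}>1$. Suppose there is an integer $g$ such that for any normal words $u,v$ some word $uwv$ with $\deg w=g$ is normal. Suppose also that no $\partial_\lambda$ with $\lambda\ne0$ preserves $I$. Then $A$ is admissible.
\end{proposition}

\begin{proof}
The numbers $a_r=\dim A[r]$ satisfy $a_{i+j}\le a_ia_j\le a_{i+j+g}$. So $\rho^r\le a_r\le\rho^{r+g}$, which gives (A1). Let $\mathcal F$ be a set of normal words such that no word has more than $b$ prefixes in $\mathcal F$. Counting normal words of length $r$ gives $\sum_{f\in\mathcal F}a_{r-g-\deg f}\le ba_r$, and hence $\sum_{f\in\mathcal F}\rho^{-\deg f}\le b\rho^{2g}$.

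Let $w_1,\dots,w_i$ be distinct leading words of length $k$ of an ideal $J$. For each $j\le i$ and each normal word $u$ containing none of $w_1,\dots,w_i$, choose a normal word $uww_j$ with $\deg w=g$. Let $\mathcal F$ be the set of these words. Then $|A/J|\le Cb\rho^k/i$. If two words of $\mathcal F$ are prefixes of the same word, their lengths differ by less than $k+g$. So we can always take $b=k+g$. Thus every nonzero ideal is large. This gives (A4) and, by Lemma \ref{martindale}, (A3).

For (A2), let $k$ be large. If $vwv$ is normal, with $\deg v=k-g$ and $\deg w=g$, then all rotations of $vw$ are normal, since the Gr\"obner basis is finite. Only $O(\rho^{k/2})$ normal words of length $k$ are proper powers. So at least $\rho^k/(Ck)$ normal words of length $k$ are larger than all their proper rotations. Each of these Lyndon--Shirshov words is the largest word of an element of $\ff$, and has no overlap with itself \cite[Chapter 5]{Re}. A given word has an overlap of length $\ge k/2$ with only $O(\rho^{k/2})$ normal words of length $k$. We can therefore choose $\nu$ of them with no such overlaps, and for these we can take $b=3$.
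\end{proof}

\section{A Connection to the Tensor Square}

In this section $A=T/I$ is admissible and $I^*=I$. Put $R=A\otimes A$ and $R[p,q]=A[p]\otimes A[q]$, and let $R^+\subset R$ be the space of symmetric tensors. Let $D\subset R^+$ be the image of the homomorphism
$$\Delta:T\to R,\qquad\Delta(v)=v\otimes1+1\otimes v\quad(v\in V).$$
The algebra $R$ acts on $A$ by $(a\otimes b)\cdot z=azb^*$, and $\Delta(v)\cdot z=[v,z]$. In particular $D\cdot\fg\subset\fg$. The space $R^+[s]$ has size $O(s)$, and our aim is the following estimate.

\begin{theorem}\label{square}
$|R^+[s]/D[s]|=o(s)$.
\end{theorem}

Call $q$ the \emph{level} of $R[p,q]$. Let $G[p,q]\subset R[p,q]$ consist of the level $q$ components of those elements of $D[p+q]$ that have no components of lower level. Then $G=\bigoplus G[p,q]$ is a subalgebra of $R$, and $\dim D[s]=\sum_{p+q=s}\dim G[p,q]$. Put
$$\gamma(p,q)=|R[p,q]/G[p,q]|.$$
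The components of $\Delta(f)$ of levels $0$ and $1$ are $f\otimes1$ and $\delta(f)$. So $G$ contains $A\otimes1$ and $\delta(I)$. With $J$ as in (A3), it therefore contains $J^q\otimes A[q]$. By Lemma \ref{sizes}(3), there are $\beta,\theta\in(0,1)$ with
\begin{equation}\label{cone}
\gamma(p,q)\le C\theta^p\qquad(q\le\beta p).
\end{equation}
We will widen this narrow cone to almost the whole range $q<p$. The first step is to use \eqref{cone} to produce Lie elements.

\begin{lemma}\label{shift}
Let $z\in A[k]$, let $Z=\langle z\rangle$, and let $1\le h\le\beta(l-k)/2$. Then
$$Z[l]=D[l-k]\cdot z+Z[l-h]A[h]+E$$
for a subspace $E$ with $|E|\le Cl\theta^{(l-k)/2}$.
\end{lemma}

\begin{proof}
Put $s=l-k$. The space $R[s]$ is spanned by $D[s]$, the components of level $\ge h$, and complements of $G[s-q,q]$ in $R[s-q,q]$ for $q<h$. For such $q$ we have $s-q\ge s/2$ and $q\le\beta(s-q)$, so \eqref{cone} bounds the complements. Now apply this decomposition to $z$.
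\end{proof}

The next proposition says that $A[r]$ is almost spanned by products of boundedly many long Lie elements and a short remainder. Moreover, the degrees of the Lie elements can be taken from prescribed sets of bounded cardinality.

\begin{proposition}\label{factor}
For every $\eps\in(0,1)$ there are positive integers $K,H$ with the following property. Fix any integers $e_1,\dots,e_K$. Put $h=\lfloor r/H\rfloor$, and let $\Phi$ be the sum of all subspaces of $A[r]$ of the form
$$\fg[a_1h+e_1]\cdots\fg[a_uh+e_u]\,A[l],\qquad1\le u\le K,\quad1\le a_i\le H,\quad0\le l\le\eps r.$$
Then $|A[r]/\Phi|\le\eps$ for all sufficiently large $r$.
\end{proposition}

\begin{proof}
We will choose $K$, then a number $\nu$ of markers, and then $H$. The constants $C$ do not depend on these choices, and $r$ is large compared with all of them and with the $e_i$. Take $z_1,\dots,z_\nu\in\fg[k]$ and $Q_0,\dots,Q_\nu$ as in \eqref{markers}.

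For $1\le u\le K+1$ and $0\le l\le r$, define $\Phi_u[l]\subset A[l]$ as follows. If $l\le\eps r$, put $\Phi_u[l]=A[l]$. If $l>\eps r$, put $\Phi_{K+1}[l]=0$ and, for $u\le K$,
$$\Phi_u[l]=\sum_a\fg[l_a]\,\Phi_{u+1}[l-l_a],\qquad l_a=ah+e_u.$$
Here and below, $a$ runs over the integers with $1\le a\le H$ and $l_a\le l$. Then $\Phi_1[r]\subset\Phi$. Let $f_u(i,l)$ be the size of the quotient of $Q_i[l]$ by the image of $\Phi_u[l]$. It is zero for $l\le\eps r$. So \eqref{markers} gives, for all $l$,
\begin{equation}\label{trivial}
f_u(i,l)\le Ce^{-\kappa\eps i}.
\end{equation}

Fix $u\le K$, $i<\nu$ and $l>\eps r$. Let $z=z_{i+1}$, and let $Z\subset Q_i$ be the ideal generated by $z$, so that $Q_i/Z=Q_{i+1}$. By \eqref{markers}, each space $A[p]zA[q]$ has size at most $C/r$. Hence $Z[l_a]/Z[l_{a-1}]Q_i[h]$ has size at most $C/H$. For $a>a_0=\lceil3/\beta\rceil$, Lemma \ref{shift} applies in degree $l_a$ and gives
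$$Z[l_a]=Y_a+Z[l_{a-1}]Q_i[h]+E_a.$$
Here $Y_a$ lies in $Z$ and in the image of $\fg[l_a]$, we can choose it with $|Y_a|\le C/H$, and $|E_a|$ is exponentially small in $r$. Iterating, we get
$$Z[l]=\sum_{a>a_0}Y_aQ_i[l-l_a]+E,\qquad|E|\le C/H.$$
The space $E$ collects the spaces $E_aQ_i[l-l_a]$, together with the $O(h)$ spaces $A[p]zA[q]$ for which $p+k\le l_{a_0}$ or $p+k$ exceeds the last $l_a$.

The space $Y_a\Phi_{u+1}[l-l_a]$ lies both in $Z$ and in the image of $\Phi_u[l]$. Therefore
$$f_u(i,l)\le f_u(i+1,l)+\frac CH+\frac CH\sum_af_{u+1}(i,l-l_a).$$
Adding these inequalities for $i,\dots,\nu-1$ and using \eqref{trivial}, we find
$$f_u(i,l)\le Ce^{-\kappa\eps\nu}+\frac{C\nu}H+\frac CH\sum_{j=i}^{\nu-1}\sum_af_{u+1}(j,l-l_a).$$

Apply this $K$ times, starting from $f_1(0,r)$. The terms $f_{K+1}$ that remain are indexed by sequences $0\le j_1\le\dots\le j_K$ and by positive integers $a_1,\dots,a_K$ with sum at most $H$. There are at most $H^K/K!$ choices of the $a_i$, and $\sum e^{-\kappa\eps j_K}\le(1-e^{-\kappa\eps})^{-K}$. Using \eqref{trivial} again, we obtain
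$$f_1(0,r)\le K(C\nu)^K\Big(Ce^{-\kappa\eps\nu}+\frac{C\nu}H\Big)+\frac{C^{K+1}}{K!\,(1-e^{-\kappa\eps})^K}.$$
Choose $K$ so that the last term is at most $\eps/2$. Then choose $\nu$, and after it $H$, so that the first term is at most $\eps/2$.
\end{proof}

The coproduct of a product of Lie elements is a sum over the ways of dividing the factors between the two sides. We now vary the degrees of the factors so that one chosen division occupies many levels, while all the others, except its mirror image, occupy few.

Fix positive integers $K$ and $\mu$. For a matrix $\be=(e_{ij})\in\{0,\dots,\mu-1\}^{K\times K}$, put
$$e_i=-\sum_{j=1}^Ke_{ij}\mu^{Ki+j},\qquad e'_j=\sum_{i=1}^Ke_{ij}\mu^{Ki+j}.$$

\begin{lemma}\label{cancel}
Let $1\le u,v\le K$, fix integers $b_1,\dots,b_u,b_1',\dots,b_v'$, and put
$$U_\be=\fg[b_1+e_1]\cdots\fg[b_u+e_u],\qquad U'_\be=\fg[b'_1+e'_1]\cdots\fg[b'_v+e'_v].$$
Suppose that for every $\be$ all these factors have positive degree, and that $\deg U_\be>\deg U'_\be$. Then the average over $\be$ of
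$$\big|(U_\be\otimes U'_\be)\big/\big(G\cap(U_\be\otimes U'_\be)\big)\big|$$
is at most $4^KC/\mu$.
\end{lemma}

\begin{proof}
It suffices to fix the entries $e_{ij}$ with $i>u$ or $j>v$, and to average over the other $uv$ entries. The total degree $s=\deg U_\be+\deg U'_\be$ is then constant. The spaces $U_\be\otimes U'_\be$ lie in $\mu^{uv}$ distinct levels, all less than $s/2$. Let $\Omega\subset R[s]$ be their direct sum.

For Lie elements $\xi_1,\dots,\xi_{u+v}$ of degrees $b_1+e_1,\dots,b_u+e_u,b'_1+e'_1,\dots,b'_v+e'_v$, we have
$$\Delta(\xi_1\cdots\xi_{u+v})=\sum_{X\subset\{1,\dots,u+v\}}\ \prod_{i\notin X}\xi_i\otimes\prod_{i\in X}\xi_i.$$
The terms with $X=\{u+1,\dots,u+v\}$ span $\Omega$. The terms with $X=\{1,\dots,u\}$ lie in the sum $R_>$ of the components of $R[s]$ of level greater than $s/2$. For any other $X$ there are $i\le u$ and $j\le v$ such that $i$ and $u+j$ are both in $X$ or both outside it. The level of the corresponding term does not depend on $e_{ij}$, so it takes at most $\mu^{uv-1}$ values.

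Hence $\Omega\subset D+R_>+E$, where $E$ is a sum of at most $4^K\mu^{uv-1}$ spaces $R[p,q]$. The space $\Omega'=\Omega\cap(D+R_>)$ therefore satisfies $|\Omega/\Omega'|\le4^KC\mu^{uv-1}$. The component of lowest level of a nonzero element of $\Omega'$ lies in $G\cap(U_\be\otimes U'_\be)$ for some $\be$. These lowest components span a space of the same dimension as $\Omega'$, and the lemma follows.
\end{proof}

\begin{proposition}\label{half}
For every $\eta\in(0,1)$, we have $\gamma(p,q)\to0$ as $q\to\infty$, uniformly in $p\ge(1+\eta)q$.
\end{proposition}

\begin{proof}
Since $G\supset A\otimes1$, we have $\gamma(p+j,q)\le C\gamma(p,q)$ for all $j\ge0$. So we may take $p=\lceil(1+\eta)q\rceil$. Let $0<\eps\le\beta\eta/10$, and take $K,H$ from Proposition \ref{factor}. Choose $\mu\ge4^K(H+1)^{2K}/\eps$. There are finitely many matrices $\be$, and they do not depend on $q$.

For each $\be$, apply Proposition \ref{factor} in degree $p_0=\lfloor(1+2\eps)q\rfloor$ with the integers $e_i$, and in degree $q$ with the integers $e'_j$. Recall that $A[p]=A[p_0]A[p-p_0]$. So for large $q$, up to a space of size $C\eps$, the space $R[p,q]$ is a sum of spaces
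\begin{equation}\label{pieces}
(U_\be\otimes U'_\be)\,R[p',q'],\qquad q'\le\eps q,\quad p'\ge(\eta-2\eps)q.
\end{equation}
Here $U_\be$ and $U_\be'$ have the form considered in Lemma \ref{cancel}. They are determined by $\be$ and by a pair of sequences $(a_1,\dots,a_u)$, $(a_1',\dots,a_v')$. There are at most $(H+1)^{2K}$ such pairs.

If a pair occurs in \eqref{pieces} for one $\be$, then for every $\be$
$$\deg U_\be\ge(1-\eps)p_0-O(1),\qquad\deg U'_\be\le q+O(1).$$
Since $(1-\eps)(1+2\eps)>1$, Lemma \ref{cancel} applies to this pair for large $q$. Sum its estimate over all such pairs. We find a single $\be$ for which replacing every $U_\be\otimes U'_\be$ in \eqref{pieces} by its intersection with $G$ loses a total size of at most $C\eps$.

Finally, $q'\le\beta p'$. By \eqref{cone}, replacing every $R[p',q']$ by $G[p',q']$ loses a size that tends to zero as $q\to\infty$. What remains lies in $G$, because $G$ is an algebra. Thus $\limsup\gamma(p,q)\le C\eps$, and $\eps$ was arbitrarily small.
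\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
A symmetric tensor of degree $s$ is determined by its components of level at most $s/2$. So
$$|R^+[s]/D[s]|\le\sum_{q\le s/2}\gamma(s-q,q).$$
All terms are bounded by $C$. By Proposition \ref{half}, for any $\eta>0$ the terms with $\eta s\le q\le(1/2-\eta)s$ tend to zero uniformly.
\end{proof}

\section{Main Result}

The following lemma carries Theorem \ref{square} from $A\otimes A$ back to $A$.

\begin{lemma}\label{transfer}
Let $A$ be admissible with $I^*=I$, and fix a sign $\pm$. Let $\fu\subset A^\pm$ be a graded subspace with enough markers such that $[V,\fu]\subset\fu$. Then $|A^\pm[r]/\fu[r]|\to0$.
\end{lemma}

\begin{proof}
Fix $\nu$, and take $z_1,\dots,z_\nu\in\fu[k]$ as in \eqref{markers}. The ideal $Z$ that they generate is stable under $*$. Since
$$(a\otimes b+b\otimes a)\cdot z_i=az_ib^*\pm(az_ib^*)^*,$$
we have $Z\cap A^\pm=\sum_iR^+\cdot z_i$. Also $D\cdot z_i\subset\fu$. By \eqref{markers} and Theorem \ref{square},
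$$|A^\pm[r]/\fu[r]|\le|Q_\nu[r]|+\nu\rho^{-k}\,\big|R^+[r-k]/D[r-k]\big|\le Ce^{-\kappa\nu}+o(1).$$
Let $r\to\infty$, and then $\nu\to\infty$.
\end{proof}

\begin{theorem}\label{general}
Let $A=T/I$ be admissible. Then
$$\dim B_m(A)[m]=\begin{cases}\dim A[m]+o(\rho^m)&\text{if }I^*\ne I,\\ \dim A^-[m]+o(\rho^m)&\text{if }I^*=I.\end{cases}$$
\end{theorem}

\begin{proof}
If $I^*=I$, apply Lemma \ref{transfer} to $\fu=\fg$. Suppose $I^*\ne I$, and put
$$A'=T/I^*,\qquad\hat A=T/(I\cap I^*)\subset A\times A'.$$
The involution identifies $A'$ with the opposite algebra of $A$, and it anticommutes with the $\partial_i$. So $A'$ is admissible. By (A4), the image $N$ of $I^*$ in $A$ and the image $N'$ of $I$ in $A'$ are large. The images of $I^*$ and $I$ in $\hat A$ are $N\times0$ and $0\times N'$.

We claim that $\hat A$ is admissible. Conditions (A1) and (A4) are clear.

For (A2), lift markers $z_1,\dots,z_i$ of $\fg$ to $\ff$, and let $Z\subset T$ be the ideal that they generate. Since $Z^*=Z$, the quotients of $A$ and $A'$ by $Z$ have the same size $\alpha$. The kernel of $\hat A/\hat AZ\to A/AZ$ is a quotient of $N'/N'Z$. By Lemma \ref{sizes}(2), $N'=YA'$ with $|Y|<\infty$. Hence $|\hat A/\hat AZ|\le(1+|Y|)\alpha$, as required.

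For (A3), let $J\subset A$ and $J'\subset A'$ be the large ideals given by (A3) for $A$ and $A'$. For $f\in I$ and $g,g'\in I^*$ we have $fgg'\in I\cap I^*$, and
$$\delta(fgg')=\delta(f)gg'\quad\text{in }\hat A\otimes V.$$
So $\delta(I\cap I^*)$ contains $(JN^2\times0)\otimes V$. In the same way it contains $(0\times J'N'^2)\otimes V$. The ideal $JN^2\times J'N'^2$ of $\hat A$ is large by Lemma \ref{sizes}(2). This proves the claim.

By the case already treated, the image of $\ff[m]$ has codimension $o(\rho^m)$ in $\hat A^-[m]$. For $a\in I^*$, the skew element $a-a^*$ has the same image in $A$ as $a$. So the image of $\hat A^-$ in $A$ contains the large ideal $N$. Hence $\fg[m]$ has codimension $o(\rho^m)$ in $A[m]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{onerel}, $A$ is admissible. We also have $\sum_m\dim B_m(A)[r]=\dim A[r]\sim c\rho^r$.

If $P$ is not palindromic, Theorem \ref{general} gives $\dim B_r(A)[r]\sim c\rho^r$. The other terms of the sum then add up to $o(\rho^r)$.

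If $P$ is palindromic, Theorem \ref{general} and Lemma \ref{halves} give $\dim B_r(A)[r]\sim c\rho^r/2$. The space $\fu=\bigoplus_{r\ge2}(L_{r-1}(A)[r]\cap A^+)$ is stable under brackets with $V$, and it has enough markers by Lemma \ref{kraft}. By Lemma \ref{transfer}, the space $L_{r-1}(A)[r]\supset\fg[r]+\fu[r]$ has codimension $o(\rho^r)$ in $A[r]$. So $\dim B_{r-1}(A)[r]\sim c\rho^r/2$, and the remaining terms add up to $o(\rho^r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{total}]
A binary form with linearly dependent partial derivatives is a power of a linear form. So Theorem \ref{main} applies. By Theorem \ref{width}, it suffices to add its conclusions for $0\le j\le2d-4$.
\end{proof}

\begin{remark}
The hypothesis on partial derivatives cannot be dropped. Suppose that $P$ does not involve $x_n$. Then $\partial_n$ descends to a surjection $A[m]\to A[m-1]$ that kills $\fg[m]$ for $m\ge2$. So $\dim B_m(A)[m]\le\dim A[m]-\dim A[m-1]$, even if $P$ is not palindromic.
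\end{remark}

Our method gives no useful error term in Theorem \ref{main}, and it does not give the exact Hilbert series of an individual $B_m$. One source of error is that $\fg[m]\subset[A,A]$ for $m\ge2$. We expect the rest to be exponentially smaller than the main term, but we have not proved this.

\begin{conjecture}
If $P$ is as in Theorem \ref{main} and is not palindromic, then
$$\dim B_m(A)[m]=\dim\,[A,A][m]+O(\rho_1^m)$$
for some $\rho_1<\rho$.
\end{conjecture}

\end{document}
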